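# The equivariant Picard groupoid without momentum maps or invariant connections

Claude

*Autonomous unpublished manuscript*

## Introduction

### Motivation and aim

Suppose a Hopf algebra $H$ acts on two Morita equivalent algebras. Does the action extend to a given equivalence bimodule? This asks for the image of the forgetful morphism $\mathrm{Pic}_H\to\mathrm{Pic}$ of Picard groupoids, and of its $^*$- and strong versions.

The kernel was computed in [Jansen & Waldmann 2006; Jansen 2006]. Jansen also found the image when both actions are inner, that is, come from momentum maps. An inner action on a star product algebra has trivial classical limit, so this excludes every action of $\mathbb C[G]$ or $U(\mathfrak g)$ that moves the manifold. His thesis leaves open the forgetful morphism for star products, as well as the kernel and image of the equivariant classical limit.

Two later results go further. Caenepeel and Marcus [2010] give an exact sequence for cocommutative Hopf algebras over a field, without involutions. Jansen, Neumaier, Schaumann and Waldmann [2012] classify $\mathfrak g$-invariant symplectic star products up to equivariant Morita equivalence, assuming an invariant connection and an undeformed action. Our aim is to remove these hypotheses.

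### Structure and results

In Section 1 we determine the image of all three forgetful morphisms for an arbitrary Hopf ($^*$-)algebra and arbitrary unital ($^*$-)algebras (Theorem 1.5). There are three obstructions, and each of them occurs.

Section 2 shows that cocommutative actions on star products, and equivalence bimodules between star products, are local.

In Section 3 we compute the equivariant Picard groupoid of symplectic star products for cocommutative $H$. This includes all groups and all Lie algebras. The action may depend on $\lambda$ and need not preserve a connection. We obtain an exact sequence
$$1\to \mathrm H^1_H(M,\mathbb C[[\lambda]]^\times)\to \mathrm{Pic}_H(\mathbf A)\to \mathrm{Sympl}_H(M)\to \mathrm H^2_H(M,\mathbb C[[\lambda]]^\times),$$
its strong version, and the image of the forgetful morphism (Theorem 3.5). Theorem 3.6 gives the kernel and image of the classical limit.

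In Section 4 we treat countable groups on arbitrary Poisson manifolds. We identify equivariant bimodules with ordinary bimodules on a homotopy quotient (Theorem 4.3). This yields a classification by Kontsevich classes (Corollary 4.4).

## 1 The lifting problem for an arbitrary Hopf algebra

### 1.1 Weak lifts

Let $H$ be a Hopf algebra over a commutative ring $\mathsf C$. Let $\mathcal A,\mathcal B$ be unital $H$-module algebras and $\mathcal E$ a $(\mathcal B,\mathcal A)$-equivalence bimodule. We write $\Delta h=h_1\otimes h_2$. Maps on a coalgebra are multiplied by convolution, and an algebra element $b$ is identified with the map $\varepsilon(\cdot)b$.

A *lift* is an $H$-module structure $h\mapsto D_h$ on $\mathcal E$ with
$$D_h(bxa)=(h_1\triangleright b)\,D_{h_2}(x)\,(h_3\triangleright a).\tag{1.1}$$

**Definition 1.1 (Weak lift).** A *weak lift* is an invertible $D\in\mathrm{Hom}(H,\mathrm{End}_{\mathsf C}\mathcal E)$ satisfying (1.1). If one exists, we call $\mathcal E$ *stable*.

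Every lift is a weak lift, with inverse $D\circ S$. For a group, stability means that $\mathcal E$ is isomorphic to each of its twists by group elements.

Let $\mathrm C^1$ be the group of invertible $\mathsf b\in\mathrm{Hom}(H,\mathcal B)$ commuting with all maps $h\mapsto h\triangleright b$. Let $\mathrm C^2$ be the group of invertible $\sigma\in\mathrm{Hom}(H\otimes H,\mathcal B)$ commuting with all maps $(h,k)\mapsto hk\triangleright b$. Put
$$\partial\mathsf b(h,k)=\mathsf b(h_1)\,(h_2\triangleright\mathsf b(k)).$$
For $\mathsf b,\mathsf c\in \mathrm C^1$, the maps $\mathsf c\otimes\varepsilon$ and $(h,k)\mapsto h\triangleright\mathsf b(k)$ lie in $\mathrm C^2$ and commute. Hence $\partial:\mathrm C^1\to\mathrm C^2$ is a homomorphism. With $m$ the product of $H$, the group $\mathrm C^1$ acts on $\mathrm C^2$ by
$$\mathsf b\cdot\sigma=(\partial\mathsf b)\,\sigma\,(\mathsf b\circ m)^{-1}.$$
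The stabiliser of $1$ is the group $\mathsf{GL}(H,\mathcal B)$ of [Jansen & Waldmann 2006].

**Definition 1.2 (The set $\mathrm H^2(H,\mathcal B)$).** This is the pointed set of orbits that contain a solution of
$$(h_1\triangleright\sigma(k_1,l_1))\,\sigma(h_2,k_2l_2)=\sigma(h_1,k_1)\,\sigma(h_2k_2,l).\tag{1.2}$$

The formulas are those of the theory of crossed products [Sweedler 1968; Doi 1989].

**Lemma 1.3 (The cocycle of a weak lift).** *Let $\mathcal E$ be stable. Then $\mathrm C^1$ acts simply transitively on the weak lifts by $D\mapsto\mathsf bD$. There is a unique $\sigma_D\in\mathrm C^2$ with*
$$D_hD_k=\sigma_D(h_1,k_1)\,D_{h_2k_2}.$$
*It satisfies (1.2), and $\sigma_{\mathsf bD}=\mathsf b\cdot\sigma_D$.*

*Proof.* Let $r_a$ be right multiplication by $a$. Put $\beta(b)(h)=h\triangleright b$ and $\alpha(a)(h)=r_{S(h)\triangleright a}$. By the antipode axioms, (1.1) is equivalent to
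$$Db=\beta(b)D,\qquad r_aD=D\alpha(a).$$
For two weak lifts, $D'D^{-1}$ and its inverse therefore commute with all $r_a$ and all $\beta(b)$. Since $\mathrm{End}_{\mathcal A}\mathcal E=\mathcal B$, we get $D'D^{-1}\in\mathrm C^1$. Conversely, $\mathsf bD$ satisfies both equations for every $\mathsf b\in\mathrm C^1$.

The maps $(h,k)\mapsto D_hD_k$ and $D\circ m$ are invertible. They satisfy the same equations with $\beta(b)\circ m$ and $\alpha(a)\circ m$, so their quotient $\sigma_D$ lies in $\mathrm C^2$. Expanding $D_hD_kD_l$ in two ways gives (1.2). The last claim follows from
$$(\mathsf bD)_h(\mathsf bD)_k=\partial\mathsf b(h_1,k_1)\,D_{h_2}D_{k_2}.\qquad\square$$

Thus a stable bimodule has a class $o_2(\mathcal E)=[\sigma_D]\in\mathrm H^2(H,\mathcal B)$. Its lifts, if there are any, form one $\mathsf{GL}(H,\mathcal B)$-orbit.

### 1.2 Unitarity and the image

Now let $H$ be a Hopf $^*$-algebra with $^*$-actions, and let $\mathcal E$ be a $^*$-equivalence bimodule. Write $\bar h=S(h)^*$, $\bar h_i=S(h_i)^*$ and $\mathsf b^*(h)=\mathsf b(\bar h)^*$. A lift is *unitary* if
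$$h\triangleright{}_{\mathcal B}\langle x,y\rangle={}_{\mathcal B}\langle D_{h_1}x,D_{\bar h_2}y\rangle,\qquad h\triangleright\langle x,y\rangle_{\mathcal A}=\langle D_{\bar h_1}x,D_{h_2}y\rangle_{\mathcal A}.\tag{1.3}$$
These are the lifts allowed in $\mathrm{Pic}^*_H$ and $\mathrm{Pic}^{\rm str}_H$. Choose $x_i,y_i$ with $\sum_i{}_{\mathcal B}\langle x_i,y_i\rangle=1$, and for any lift put
$$\mathsf p_D(h)=\sum_i{}_{\mathcal B}\langle D_{h_1}x_i,D_{\bar h_2}y_i\rangle .$$

**Lemma 1.4 (Defect of unitarity).** *The map $\mathsf p_D$ is a Hermitian element of $\mathsf{GL}(H,\mathcal B)$, independent of the choice. We have $\mathsf p_{\mathsf bD}=\mathsf b\,\mathsf p_D\,\mathsf b^*$. The lift is unitary if and only if $\mathsf p_D=1$.*

*Proof.* The formula $\bar y\mapsto\overline{D_{\bar h}y}$ defines a lift on the conjugate bimodule. The tensor product lift on $\mathcal E\otimes_{\mathcal A}\overline{\mathcal E}\cong\mathcal B$ differs from $\triangleright$ by some $\mathsf p\in\mathsf{GL}(H,\mathcal B)$:
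$${}_{\mathcal B}\langle D_{h_1}x,D_{\bar h_2}y\rangle=\mathsf p(h_1)\,(h_2\triangleright{}_{\mathcal B}\langle x,y\rangle).$$
Hence $\mathsf p_D=\mathsf p$ for every choice. Exchanging $x_i$ and $y_i$ shows $\mathsf p^*=\mathsf p$. The transformation rule follows from $\Delta\bar h=\bar h_2\otimes\bar h_1$.

The first equation of (1.3) says $\mathsf p=1$. If it holds, apply $D_h$ to $x\langle y,z\rangle_{\mathcal A}={}_{\mathcal B}\langle x,y\rangle z$. This gives $D_{h_1}(x)\Phi(h_2)=0$ for all $h,x$, where
$$\Phi(h)=h\triangleright\langle y,z\rangle_{\mathcal A}-\langle D_{\bar h_1}y,D_{h_2}z\rangle_{\mathcal A}.$$
Then
$$x\,\Phi(h)=D_{h_2}(D_{S^{-1}h_1}x)\,\Phi(h_3)=0.\tag{1.4}$$
So $\Phi=0$, which is the second equation. $\square$

Let $o_3(\mathcal E)$ be the orbit of $\mathsf p_D$ under $\mathsf p\mapsto\mathsf b\mathsf p\mathsf b^*$ with $\mathsf b\in\mathsf{GL}(H,\mathcal B)$. It does not depend on $D$. We call it trivial if it contains $1$.

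**Theorem 1.5 (Image of the forgetful morphisms).**

*i.) An equivalence bimodule lies in the image of $\mathrm{Pic}_H\to\mathrm{Pic}$ if and only if it is stable and $o_2(\mathcal E)$ is trivial.*

*ii.) A $^*$-equivalence bimodule, respectively a strong one, lies in the image of $\mathrm{Pic}^*_H$, respectively $\mathrm{Pic}^{\rm str}_H$, if and only if in addition $o_3(\mathcal E)$ is trivial.*

*Proof.* By Lemma 1.3, $o_2$ is trivial exactly when some weak lift is multiplicative. Then $D_1$ is an invertible idempotent, so $D$ is a lift. Part ii.) follows from Lemma 1.4, since positivity does not involve the action. $\square$

For cocommutative $H$ over a field, part i.) corresponds to the sequence of [Caenepeel & Marcus 2010].

**Examples 1.6.**

i.) With momentum maps, $D_hx=J_{\mathcal B}(h_1)\,x\,J_{\mathcal A}(Sh_2)$ is a unitary lift. This is Jansen's case.

ii.) A line bundle whose Chern class is moved by a group is not stable.

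iii.) Let $\mathbb Z_2^2$ act on $M_2(\mathbb C)$ by conjugation with the Pauli matrices. Then $\mathbb C^2$ is stable, and $o_2\ne1$ because these matrices anticommute.

iv.) Let $\mathcal A=\mathbb C[s,t,q^{-1}]$ with $s,t$ Hermitian and $q=1+s^2+t^2$. Let the generator of $\mathbb Z$ act trivially on $\mathcal A$, and on $M_2(\mathcal A)$ by conjugation with
$$u=\begin{pmatrix}1&s+it\\-s+it&1\end{pmatrix},\qquad uu^*=q.$$
The lifts to the strong equivalence bimodule $\mathcal A^2$ are generated by $cq^ku$ with $c\in\mathbb C^\times$ and $k\in\mathbb Z$. None is unitary, so $o_3\neq1$.

## 2 Localisation

From now on $K=\mathbb C[[\lambda]]$, $M$ is a connected Poisson manifold, and $\mathcal O$ is its sheaf of smooth complex functions. Star products are differential, so they define sheaves $\mathbf A(U)=\mathcal O(U)[[\lambda]]$. We write them by juxtaposition, with $[a,b]=i\lambda\{a,b\}+O(\lambda^2)$.

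Differential operators need only have locally bounded order. By the Hochschild–Kostant–Rosenberg theorem, this does not change the set of equivalence classes of star products. An *equivalence* is a $K$-algebra isomorphism congruent to the identity modulo $\lambda$. We use the following facts.

- **(F1)** Equivalences are series of differential operators [Gutt & Rawnsley 1999].
- **(F2)** Equivalent Hermitian star products are $^*$-equivalent [Bursztyn & Waldmann 2002].
- **(F3)** On a connected symplectic manifold the centre is $K$. If $\mathrm H^2_{\rm dR}=0$, all star products are equivalent. If $\mathrm H^1_{\rm dR}=0$, all $K$-linear derivations have the form $\frac1{i\lambda}[\varphi,\cdot]$ [Gutt & Rawnsley 1999].
- **(F4)** A Hermitian star product has a positive functional that is nonzero on $1$ [Bursztyn & Waldmann 2005].

Also, a Hermitian element with strictly positive classical limit has a unique square root of the same kind, found order by order.

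Let $H$ be a cocommutative Hopf algebra over $\mathbb C$. Then $H=U(\mathfrak g)\rtimes\mathbb C[G]$, and its irreducible components are $H_g=U(\mathfrak g)g$ [Sweedler 1969]. A nonzero finite-dimensional subcoalgebra of $H_g$ has a local dual algebra, whose residue map is evaluation at $g$. In the $^*$-case we assume $g^*=g^{-1}$.

**Definition 2.1 ($H$-star product).** An *$H$-star product* is a star product algebra with any $K$-linear $H$-module algebra structure. It is *Hermitian* if the product is Hermitian and the action is a $^*$-action. The reduction of the action modulo $\lambda$ is the *classical action*.

Classically, $g$ acts by $f\mapsto f\circ g^{-1}$ for an action of $G$ on $M$.

**Lemma 2.2 (Actions are local).** *Each $h\in H_g$ acts by sheaf maps $\mathbf A(U)\to\mathbf A(gU)$.*

*Proof.* Let $f|_U=0$ and $p\in U$. Choose $\chi$ vanishing near $p$, with $1-\chi$ compactly supported in $U$. Then $f=\chi^nf$ for all $n$.

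A finite-dimensional subcoalgebra $C\subset H_g$ gives a homomorphism $\alpha:\mathbf A\to\mathbf A\otimes C^*$. Near $gp$, the element $\alpha(\chi)$ lies in the ideal generated by $\lambda$ and the nilpotent radical of $C^*$. So $\alpha(f)=\alpha(\chi)^n\alpha(f)$ vanishes there. Cut-off functions now extend the action to local sections. $\square$

Let $\mathbf E$ be a $(\mathbf B,\mathbf A)$-equivalence bimodule over $K$. Then $\mathbf E=P\mathbf A^n$ for an idempotent $P$, and the left action is an isomorphism $\phi:\mathbf B\to PM_n(\mathbf A)P$. Modulo $\lambda$ this algebra is commutative. Hence $\mathbf E/\lambda\mathbf E$ consists of the sections of a line bundle $L$, and $fx=x\,\psi^*f$ for a diffeomorphism $\psi$.

We call $\mathbf E$ *static* if $\psi=\mathrm{id}$, and write $\mathrm{SPic}$ for the static classes. Let $\psi^*\mathbf B$ be $\mathbf B$ with product and action transported by $\psi^*$. Then $\mathbf E$ is a static $(\psi^*\mathbf B,\mathbf A)$-bimodule.

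A *frame* of a sheaf of bimodules is a local section $e$ that generates it freely on either side, with $ea=T(a)e$ for an equivalence $T$. A *unit frame* also has both inner products $\langle e,e\rangle$ equal to $1$. In that case $T$ is a $^*$-equivalence.

**Lemma 2.3 (Bimodules are local).**

*i.) Static equivalence bimodules are exactly the global sections of sheaves of bimodules with local frames. Frames exist on every contractible open set. Isomorphisms, inner products and lifts are local.*

*ii.) In the Hermitian case, the strong ones are exactly those with local unit frames. These also exist on every contractible open set.*

*Proof.* i.) With $\chi$ as above, $\phi(\chi)=O(\lambda)$ near $p$. As in Lemma 2.2, $\phi$ is local, so $U\mapsto P\mathbf A(U)^n$ is a sheaf of bimodules. By $\lambda$-adic completeness, any section with nowhere vanishing classical limit is a frame. If $x|_U=0$, then $x=x\chi$. This gives the locality claims; for lifts use $D_hx=D_{h_1}(x)(h_2\triangleright\chi)$.

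Conversely, a sheaf with local frames and its dual form a Morita context. By a partition of unity, sections of $L$ and $L^*$ lift to global sections. Choose finitely many $x_i,\varphi_i$ with $\sum\varphi_i(x_i)\equiv1 \bmod\lambda$. Since $L$ has rank one, also $\sum x_i\varphi_i\equiv1$. Both sums are invertible, so both pairings are surjective.

ii.) Suppose local unit frames exist. Take finitely many $x_i$ generating $L$, and rescale by a square root so that $\sum{}_{\mathbf B}\langle x_i,x_i\rangle=1$. Then
$$\langle x,y\rangle_{\mathbf A}=\sum_i\langle x_i,x\rangle_{\mathbf A}^*\langle x_i,y\rangle_{\mathbf A}$$
is completely positive. The other inner product is treated symmetrically.

Conversely, let $\mathbf E$ be strong. By fullness, $\langle e,e\rangle_{\mathbf A}$ is invertible for every frame. Rescaling makes both inner products $\pm1$, with one sign on all of $M$. If the sign were negative, the preceding normalisation would give $\sum\langle y_i,y_i\rangle_{\mathbf A}=-1$ for some $y_i$. This contradicts (F4). $\square$

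The existence of frames shows that $\psi$ is Poisson. If $\mathbf E$ has a lift, apply $D_h$ to the classical identity $fx=x\,\psi^*f$ and cancel $D$ as in (1.4). This shows that $\psi^*$ intertwines the classical actions. Therefore
$$\mathrm{Pic}_H(\mathbf B,\mathbf A)=\bigsqcup_\psi\mathrm{SPic}_H(\psi^*\mathbf B,\mathbf A),\tag{2.1}$$
where $\psi$ runs over the Poisson diffeomorphisms intertwining the classical actions. The same holds in the strong case. It remains to study static bimodules between $H$-star products with the same classical action.

## 3 Symplectic manifolds

Let $M$ be symplectic. Our obstruction is a multiplicative and equivariant version of the relative class of Deligne [1995]. Classes with values in the units of the ground ring appear in the classification of quantization algebroids [Polesello 2008]; see [Bressler et al. 2011] for étale groupoids. Deformed group actions were classified up to conjugacy by de Kleijn [2016], and an equivariant characteristic class for them appears in [Gorokhovsky, de Kleijn & Nest 2021].

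### 3.1 Equivariant cohomology

Let $\mathcal U$ be the set of all contractible open subsets of $M$. For $U,V\in\mathcal U$ put
$$H_{UV}=\bigoplus_{g:\ U\subset gV}H_g .$$
Then $H_{UV}H_{VW}\subset H_{UW}$, and $H_{UV}$ maps $\mathbf A(V)$ to $\mathbf A(U)$.

**Definition 3.1 (Equivariant cohomology).** Let $\mathcal F$ be $K$ or $\mathbb C$ with the trivial action, or $\mathcal O$ with the classical action. Define abelian groups
$$\mathrm C^n_H(\mathcal F)=\prod_{U_0,\dots,U_n}\mathrm{Hom}\big(H_{U_0U_1}\otimes\dots\otimes H_{U_{n-1}U_n},\mathcal F(U_0)\big)^\times .$$
The differential $\delta$ is the alternating product of the usual cofaces: act with the first argument, multiply two neighbours, or apply $\varepsilon$ to the last. Its cohomology is $\mathrm H^n_H(M,\mathcal F^\times)$. The additive analogue defines $\mathrm H^n_H(M,\mathbb C)$.

This combines the complexes of [Sweedler 1968] and [Crainic & Moerdijk 2004]. For $H=\mathbb C[G]$ and constant coefficients it computes the cohomology of $M\times_GEG$, with $G$ discrete.

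We need two splittings. First, write $z=z_0z_+$ with $z_0$ constant in $\lambda$ and $z_+\equiv1\bmod\lambda$. Taking $\log z_+$ gives
$$\mathrm H^n_H(M,K^\times)=\mathrm H^n_H(M,\mathbb C^\times)\times\lambda\mathrm H^n_H(M,\mathbb C)[[\lambda]].\tag{3.1}$$

Second, in the $^*$-case $z^*z$ has positive classical limit on group-like elements. It has a unique square root $|z|$ with this property. Indeed, on each finite-dimensional subcoalgebra the convolution algebra is a finite product of complete local rings. By uniqueness,
$$z\mapsto z|z|^{-1}\tag{3.2}$$
is a retraction of complexes onto the unitary cochains. Their cohomology $\mathrm H^n_H(M,K^\times)_{\rm u}$ is thus a direct factor of $\mathrm H^n_H(M,K^\times)$.

### 3.2 The obstruction class

**Lemma 3.2 (Local Skolem–Noether lemma).** *Let $U\in\mathcal U$ and let $C$ be a cocommutative coalgebra. Let $\theta:\mathbf B(U)\to R=\mathrm{Hom}(C,\mathbf B(U))$ be a $K$-algebra homomorphism with $\theta(b)\equiv b\bmod\lambda$. Then $\theta(b)=ubu^{-1}$ for some $u\in R^\times$, unique up to $\mathrm{Hom}(C,K)^\times$. If $C=\mathbb C$ or $C=H_{UV}$ and $\theta$ is a $^*$-homomorphism, then $u$ can be chosen unitary.*

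*Proof.* Cocommutativity gives $[R,R]\subset\lambda R$. Suppose $\theta(b)=b+\lambda^rZ(b)+O(\lambda^{r+1})$ with $r\ge1$. Multiplicativity in order $\lambda^r$ shows that each $b\mapsto Z(b)(c)$ is a vector field. The identity $\theta[b,b']=[\theta b,\theta b']$ in order $\lambda^{r+1}$ shows that it is symplectic. So $Z=\{f,\cdot\}$ with $f\in\mathrm{Hom}(C,\mathcal O(U))$.

Put $v=\exp(-i\lambda^{r-1}f)$, computed with the undeformed product on each finite-dimensional subcoalgebra. Then
$$vbv^{-1}=b+\lambda^r\{f,b\}+O(\lambda^{r+1}).$$
Conjugating $\theta$ by $v^{-1}$ therefore raises $r$. The successive $v$ tend to $1$, and their product converges to the required $u$.

Uniqueness holds because the centre of $\mathbf B(U)$ is $K$. In the $^*$-case, $u^*u$ commutes with all $b$ and so is $K$-valued. Replace $u$ by $u(u^*u)^{-1/2}$. $\square$

Let $\mathbf A,\mathbf B$ have the same classical action. We treat the ring-theoretic and strong cases together, with the strong case in parentheses.

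For each $U\in\mathcal U$ choose a *local model*: a sheaf $\mathbf E_U$ of bimodules on $U$ with a (unit) frame $e_U$, so that $e_Ua=T_U(a)e_U$. Local models exist by (F2) and (F3). By Lemma 3.2 with $C=\mathbb C$, they are unique up to (isometric) isomorphism. Their automorphisms are the (unitary) elements of $K^\times$.

A *connecting map* is a linear family of maps $D_h:\mathbf E_V(V)\to\mathbf E_U(U)$, $h\in H_{UV}$, which satisfies (1.1) and for which
$$D_he_V=u_{UV}(h)\,e_U$$
with $u_{UV}$ invertible (unitary).

**Lemma 3.3 (Connecting maps).** *Connecting maps exist and are unique up to a (unitary) element of $\mathrm{Hom}(H_{UV},K)^\times$. For any system of them there is a (unitary) cocycle $\sigma\in\mathrm C^2_H(K)$ with*
$$D_hD_k=\sigma(h_1,k_1)\,D_{h_2k_2},\qquad h\in H_{UV},\ k\in H_{VW}.$$
*Replacing $D$ by $zD$ multiplies $\sigma$ by $\delta z$.*

*Proof.* Left compatibility forces $D_h(be_V)=(h_1\triangleright b)u(h_2)e_U$. Right compatibility then reads
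$$(h_1\triangleright T_Va)\,u(h_2)=u(h_1)\,T_U(h_2\triangleright a).\tag{3.3}$$
For $h\in H_g\subset H_{UV}$ we have $g^{-1}U\subset V$. We may therefore define
$$\theta(b)(h)=h_1\triangleright T_V\big(S(h_2)\triangleright T_U^{-1}b\big),\qquad b\in\mathbf B(U).$$
By cocommutativity, $\theta$ is a ($^*$-)homomorphism. Since the classical actions agree, $\theta(b)\equiv b\bmod\lambda$.

Equation (3.3) is local in $a$. The mutually inverse substitutions $a=S(h_3)\triangleright T_U^{-1}b$ and $b=T_U(h_3\triangleright a)$ show that it is equivalent to $\theta(b)u=ub$. Lemma 3.2 now gives existence and uniqueness.

Both $D_hD_k$ and $D_{hk}$ give invertible (unitary) solutions of this equation pulled back to $H_{UV}\otimes H_{VW}$. They therefore differ by a scalar $\sigma$. Associativity gives $\delta\sigma=1$, and the last claim is immediate. $\square$

**Definition 3.4 (Obstruction classes).**

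i.) Put $t_H(\mathbf B,\mathbf A)=[\sigma]\in\mathrm H^2_H(M,K^\times)$. By the uniqueness statements above, it is independent of all choices.

ii.) Let $\mathrm C_{\rm rel}\subset\mathrm C_H(K)$ be the subcomplex of cochains with $z(1,\dots,1)=1$ on all chains $U_0\subset\dots\subset U_n$. Given a static $\mathbf E$, take $\mathbf E_U=\mathbf E|_U$. Rescale the connecting maps so that $D_1$ is the restriction whenever $U\subset V$. Such a system is unique up to $\mathrm C^1_{\rm rel}$. It therefore defines a class $o(\mathbf E)=[\sigma]\in\mathrm H^2(\mathrm C_{\rm rel})$, which maps to $t_H(\mathbf B,\mathbf A)$.

### 3.3 The Picard groupoid and its classical limit

**Theorem 3.5 (The equivariant Picard groupoid).** *Let $\mathbf A,\mathbf B$ be $H$-star products with the same classical action on a connected symplectic manifold.*

*i.) $\mathrm{SPic}_H(\mathbf B,\mathbf A)$ is nonempty if and only if $t_H(\mathbf B,\mathbf A)=1$. It is then a torsor under $\mathrm H^1_H(M,K^\times)$.*

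*ii.) In the Hermitian case, $\mathrm{SPic}^{\rm str}_H(\mathbf B,\mathbf A)$ is nonempty under exactly the same condition. It is then a torsor under $\mathrm H^1_H(M,K^\times)_{\rm u}$.*

*iii.) A static (strong) equivalence bimodule $\mathbf E$ has a (unitary) lift if and only if $o(\mathbf E)=1$.*

*Proof.* Call a system of connecting maps *strict* if $\sigma=1$. A strict system exists if and only if $t_H=1$. By the retraction (3.2), this also holds for unitary systems.

Let $D$ be strict. For $U\subset V$, the maps $D_1$ send frames to frames. They give transitive isomorphisms $\mathbf E_V|_U\to\mathbf E_U$. Since $\mathcal U$ is a basis of the topology, the local models glue to a sheaf $\mathbf E$ whose restriction maps are the $D_1$. By Lemma 2.3 it defines a static (strong) equivalence bimodule.

The relations $D_1D_h=D_h=D_hD_1$ say that the $D_h$ commute with restrictions. They therefore glue to a lift. On unit frames, (1.3) reads $uu^*=1=u^*u$, and (1.1) extends it to all sections.

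Conversely, an equivariant static bimodule gives a strict system by Lemma 2.3. Here $u_{UV}$ is invertible, because it is so on group-like elements and the radical of each finite-dimensional dual is nilpotent. We may identify its local models with the chosen ones.

The strict systems form a torsor under the (unitary) $1$-cocycles. An isomorphism between two glued equivariant bimodules is a family of (unitary) scalars $w_U$ with $w_UD_h=D'_hw_V$. Thus two strict systems give isomorphic bimodules exactly when they differ by a coboundary. This proves i.) and ii.).

The lifts of a given $\mathbf E$ are the strict systems normalised as in Definition 3.4 ii.). Since (3.2) preserves $\mathrm C_{\rm rel}$, part iii.) follows. $\square$

By (2.1), two arbitrary $H$-star products are equivariantly Morita equivalent if and only if $t_H(\psi^*\mathbf B,\mathbf A)=1$ for some intertwining symplectomorphism $\psi$. Hermitian ones are then equivariantly strongly Morita equivalent.

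For $\mathbf B=\mathbf A$, the tensor product multiplies the $1$-cocycles. This gives the exact sequence of the Introduction. There $\mathrm{Sympl}_H(M)$ is the group of symplectomorphisms commuting with the classical action, and the last arrow is the map of pointed sets $\psi\mapsto t_H(\psi^*\mathbf A,\mathbf A)$.

We turn to the classical limit. At $\lambda=0$, condition (3.3) is empty and strictness means $\delta u=1$. The same gluing thus identifies equivariant line bundles with $\mathrm H^1_H(M,\mathcal O^\times)$.

For any system of connecting maps, the classical limit $u_0$ satisfies $\delta u_0=\sigma_0$. It therefore defines a class
$$s_H(\mathbf B,\mathbf A)\in\mathrm H^1(Q),\qquad Q=\mathrm C_H(\mathcal O)/\mathrm C_H(\mathbb C).$$
Other choices change $u_0$ only by constants and coboundaries. Let $t_+$ be the second component of $t_H$ in (3.1).

**Theorem 3.6 (Image and kernel of the classical limit).**

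*i.) An equivariant line bundle $L$ is the classical limit of an element of $\mathrm{SPic}_H(\mathbf B,\mathbf A)$ if and only if $t_+=0$ and $L$ maps to $s_H(\mathbf B,\mathbf A)$.*

*ii.) The kernel of $\mathrm{Pic}_H(\mathbf A)\to\mathrm{Pic}_H(C^\infty(M))$ is*
$$\frac{\{\text{invariant closed 1-forms}\}}{\{df/f:\ f\text{ invariant and nowhere zero}\}}\ \times\ \lambda\,\mathrm H^1_H(M,\mathbb C)[[\lambda]].$$

*In the strong case both statements hold with unitary cochains. In ii.), the forms and classes are then imaginary and $|f|=1$.*

*Proof.* i.) For a strict system, $u_0$ represents the classical limit, so the conditions are necessary. Conversely, if $t_+=0$, rescale so that $\sigma=\sigma_0$. If $L$ maps to $s_H$, it is represented by a cocycle $z_0u_0$ with $z_0\in\mathrm C^1_H(\mathbb C)$. Then $(\delta z_0)\sigma_0=1$. So $z_0D$ is strict and has classical limit $L$.

ii.) On $\mathrm H^1_H(M,K^\times)$ the classical limit is $[z]\mapsto[z_0]\in\mathrm H^1_H(M,\mathcal O^\times)$. It kills the second factor of (3.1). By the long exact sequence, its kernel on the first factor is the cokernel of $\mathrm H^0_H(M,\mathcal O^\times)\to\mathrm H^0(Q)$.

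The first of these groups consists of the invariant nowhere vanishing functions. An element of the second is a family $f_U$, modulo constant factors, with all $(h\triangleright f_V)/f_U$ constant. For $h=1$ this says that the $df_U/f_U$ glue to a closed form $\eta$. For $h\in G$ and $h\in\mathfrak g$ it says that $\eta$ is invariant, and these elements generate $H$. The strong case is identical. $\square$

For $H=\mathbb C$, part ii.) is the symplectic formula of [Bursztyn & Waldmann 2004].

### 3.4 Lie algebras

For $H=U(\mathfrak g)$ the answer can be written in ordinary cohomology. By (F3), on the universal cover $\widetilde M$ each $\xi$ acts as $\frac1{i\lambda}[\varphi_\xi,\cdot]$. We choose $\varphi_\xi$ linear in $\xi$; it is unique up to $K$. Define
$$p_{\mathbf A}(\xi)=[d\varphi_\xi]\in\mathrm H^1_{\rm dR}(M)[[\lambda]],\qquad \kappa_{\mathbf A}(\xi,\eta)=\tfrac1{i\lambda}[\varphi_\xi,\varphi_\eta]-\varphi_{[\xi,\eta]}\in K.$$
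Both $p_{\mathbf A}$ and $[\kappa_{\mathbf A}]\in\mathrm H^2(\mathfrak g,\mathbb C)[[\lambda]]$ are independent of the choice. Let $c$ be the characteristic class of a star product.

**Corollary 3.7 (Lie algebra actions).** *If the classical actions agree, a static (strong) equivalence bimodule has a (unitary) lift if and only if $p_{\mathbf B}=p_{\mathbf A}$ and $[\kappa_{\mathbf B}]=[\kappa_{\mathbf A}]$.*

*In general, $\mathbf A$ and $\mathbf B$ are equivariantly (strongly) Morita equivalent if and only if some intertwining symplectomorphism satisfies*
$$\psi^*c(\mathbf B)-c(\mathbf A)\in2\pi i\,\mathrm H^2_{\rm dR}(M,\mathbb Z),\qquad\psi^*p_{\mathbf B}=p_{\mathbf A},\qquad[\kappa_{\mathbf B}]=[\kappa_{\mathbf A}].$$

*Proof.* Choose $\varphi^{\mathbf B}\equiv\varphi^{\mathbf A}\bmod\lambda$. Bimodule endomorphisms are scalars. So on $\widetilde M$ the operators obeying the Leibniz rule (1.1) are exactly
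$$D_\xi x=\tfrac1{i\lambda}\big(\varphi^{\mathbf B}_\xi x-x\varphi^{\mathbf A}_\xi\big)+z(\xi)x,\qquad z(\xi)\in K.$$
They descend to $M$ exactly when $d\varphi^{\mathbf B}_\xi$ and $d\varphi^{\mathbf A}_\xi$ have the same periods. Moreover
$$[D_\xi,D_\eta]-D_{[\xi,\eta]}=\tfrac1{i\lambda}(\kappa_{\mathbf B}-\kappa_{\mathbf A})(\xi,\eta)-z([\xi,\eta]).$$
This vanishes for some $z$ exactly when the two classes agree. The unitary statement follows from Theorem 3.5 iii.).

Finally, a static equivalence bimodule exists exactly when $c(\mathbf B)-c(\mathbf A)$ is $2\pi i$-integral [Bursztyn & Waldmann 2002]. Apply (2.1) and Theorem 3.5 ii.). $\square$

This removes both hypotheses from the classification of [Jansen et al. 2012].

**Example 3.8 (No invariant connection).** On the Moyal torus with angles $x,y$, let $\mathfrak g=\mathbb R$ act through $\varphi=\sin^3x$ or through $\varphi=\sin^3x+\lambda y$. The common classical vector field is nonzero but has vanishing $1$-jet at $x=0$, so it preserves no connection. The classes $p$ are $0$ and $\lambda[dy]$. The two actions are therefore not equivariantly Morita equivalent.

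## 4 Poisson manifolds

On a Poisson manifold, local models need be neither existent nor unique. We use the Borel construction instead. Let $H=\mathbb C[G]$ with $G$ countable, and let $\mathbf A,\mathbf B$ have the same classical action.

Choose a manifold with fundamental group $G$. Let $N$ be its universal cover and put $X=T^*N$. Let $\mathbf W$ be the pull-back to $X$ of a Hermitian star product on $X/G$. The diagonal action on $M\times X$ is free and proper, so
$$Y=(M\times X)/G$$
is a Poisson manifold. By (F1), each $g$ acts on $\mathbf A$ by a diffeomorphism composed with a series of differential operators. Hence $G$ acts diagonally on the tensor product star product $\mathbf A\boxtimes\mathbf W$.

**Lemma 4.1 (The homotopy quotient).** *The algebra $\mathbf A_Y=(\mathbf A\boxtimes\mathbf W)^G$ is a star product on $Y$, well defined up to equivalence. It is Hermitian if $\mathbf A$ is.*

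*Proof.* Let $q:M\times X\to Y$ be the projection. Choose a real function $\chi$ whose translates form a locally finite partition of unity. Using pointwise products, put
$$I(f)=\sum_g g\triangleright(\chi\cdot q^*f).$$
This is a series of differential operators with leading term $q^*$. It maps $\mathcal O(Y)[[\lambda]]$ bijectively onto the invariants, because the leading term of an invariant is a pull-back. The map $f\mapsto I(f\cdot I^{-1}(1))$ has the same properties and is unital. It transports the product to $Y$, and in the Hermitian case it commutes with conjugation. Any two such maps differ by an equivalence. $\square$

For static $\mathbf E$, let $\mathbf E\boxtimes\mathbf W$ be the sheaf on $M\times X$ with the same frames and transition elements, and with equivalences $T\otimes\mathrm{id}$.

**Lemma 4.2 (A simply connected symplectic factor).** *The functor $\mathbf E\mapsto\mathbf E\boxtimes\mathbf W$ is an equivalence between the groupoids of static (strong) equivalence bimodules on $M$ and on $M\times X$.*

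*Proof.* Let $\mathbf F$ be static on $M\times X$. Call a section *flat* if its germs commute with those of $\mathbf W$. Let $U\subset M$ be contractible and $O\subset X$ a Darboux ball. By (F3), we may take $\mathbf W(O)$ to be the Moyal algebra in coordinates $y^j$.

Put $\partial^j=\{y^j,\cdot\}$ and $\nabla^jx=\frac1{i\lambda}(y^jx-xy^j)$. The $\nabla^j$ commute, because $[y^j,y^k]$ is scalar. They satisfy $\nabla^j(bx)=(\partial^jb)x+b\nabla^jx$. For a frame on $U\times O$ with $\nabla^je=f^je$, it follows that
$$\partial^jf^k-\partial^kf^j=[f^j,f^k].$$
If all $f^j$ are $O(\lambda^r)$ with $r\geq 0$, the right side is $O(\lambda^{r+1})$. The Poincaré lemma with parameters then gives $f^j\equiv\lambda^r\partial^jf\bmod\lambda^{r+1}$. Replacing $e$ by $\exp(-\lambda^rf)e$ raises $r$. In the limit, $e$ commutes with all $y^j$.

The equivalence $T$ of this frame fixes the $y^j$. So it restricts to an equivalence $T':\mathbf A(U)\to\mathbf B(U)$ of their commutants. The first nontrivial term of $(T'\otimes\mathrm{id})^{-1}T$ would be a vector field killing $\mathcal O(U)$ and all $y^j$. Hence $T=T'\otimes\mathrm{id}$.

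Thus $e$ is flat, and the flat sections over $U'\times O'\subset U\times O$ are $\mathbf B(U')e$ for connected $O'$. For fixed $U$, the flat sections form a locally constant sheaf of free rank one $\mathbf B(U)$-modules on $X$. As $X$ is simply connected, there is a flat frame on $U\times X$.

The flat sections over the sets $U\times X$ therefore form a sheaf $\mathbf E$ on $M$ with local frames, and $\mathbf E\boxtimes\mathbf W\cong\mathbf F$ naturally. Conversely, the flat sections of $\mathbf E\boxtimes\mathbf W$ are $\mathbf E$.

In the strong case, inner products of flat sections commute with $\mathbf W$. They thus lie in $\mathbf A$ or $\mathbf B$, and flat frames can be rescaled to flat unit frames. $\square$

**Theorem 4.3 (Reduction to ordinary Morita theory).** *For every connected Poisson manifold and every countable group, $\mathbf E\mapsto(\mathbf E\boxtimes\mathbf W)^G$ is a bijection*
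$$\mathrm{SPic}_{\mathbb C[G]}(\mathbf B,\mathbf A)\longrightarrow\mathrm{SPic}(\mathbf B_Y,\mathbf A_Y).$$
*The same holds for strong bimodules. Under Lemma 4.2, the forgetful map becomes the pull-back along $M\times X\to Y$.*

*Proof.* A lift to $\mathbf E$ extends diagonally to $\mathbf E\boxtimes\mathbf W$. Conversely, a lift to $\mathbf E\boxtimes\mathbf W$ preserves the flat sections, since $G$ preserves $\mathbf W$. It is determined by its restriction to them. So Lemma 4.2 holds equivariantly.

Equivariant sheaves on the Galois covering $M\times X$ are the same as sheaves on $Y$. This correspondence preserves local (unit) frames, so Lemma 2.3 completes the proof. $\square$

Let $\mathcal K_G(\mathbf A)$ be the Kontsevich class of $\mathbf A_Y$, an equivalence class of formal Poisson structures on $Y$. The group $\mathrm H^2(Y,\mathbb C)$ acts on such classes by the gauge transformations $\pi^\sharp\mapsto\pi^\sharp(1+B^\flat\pi^\sharp)^{-1}$.

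Bursztyn, Dolgushev and Waldmann [2012] prove the following. A line bundle $L$ deforms to a static equivalence bimodule between two star products exactly when their Kontsevich classes are related by $2\pi i\,c_1(L)$.

**Corollary 4.4 (Classification on Poisson manifolds).** *Two $\mathbb C[G]$-star products are equivariantly Morita equivalent if and only if*
$$\mathcal K_G(\psi^*\mathbf B)=(2\pi i\,\ell)\cdot\mathcal K_G(\mathbf A)$$
*for some intertwining Poisson diffeomorphism $\psi$ and some $\ell\in\mathrm H^2(Y,\mathbb Z)$. Hermitian ones are then equivariantly strongly Morita equivalent.*

*Proof.* The criterion follows from (2.1), Theorem 4.3 and the theorem just quoted. In the Hermitian case, the right module underlying a static bimodule on $Y$ is $P\mathbf A_Y^n$ with $P=P^*=P^2$ [Bursztyn & Waldmann 2002]. The Hermitian star product $PM_n(\mathbf A_Y)P$ is equivalent to $(\psi^*\mathbf B)_Y$, hence $^*$-equivalent by (F2). This gives a static strong bimodule on $Y$, and Theorem 4.3 applies. $\square$

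## Outlook

Theorem 1.5 applies to every Hopf algebra, but we have evaluated the obstructions geometrically only in the settings of Sections 3 and 4. Two cases remain open.

i.) For quantum groups acting on star products, Lemma 3.3 does not apply, since it uses cocommutativity.

ii.) For Lie algebras and uncountable groups on non-symplectic Poisson manifolds, the manifold $Y$ is not available. The Lie algebra case is the question raised in [Jansen et al. 2012], of which Corollary 4.4 settles the analogue for countable groups.
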